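\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{main}}
\numberwithin{equation}{subsection}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\VV}{\mathbb V}
\newcommand{\Xhat}{\widehat X}
\newcommand{\Xstar}{X^*}
\newcommand{\IC}{\mathcal I_p\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\Sh}{\mathcal S}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathscr K}
\newcommand{\D}{\Delta}
\newcommand{\DR}{{}_{\RR}\Delta}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
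\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Cas}{Cas}

\begin{document}

\title[The Rapoport and Goresky--MacPherson conjecture]{Kostant's poset and the conjecture of Rapoport and Goresky--MacPherson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Saper proved that the middle perversity intersection complex of the reductive Borel--Serre compactification pushes forward to the intersection complex of any Satake compactification whose real boundary components are equal-rank. We give a short proof of this theorem in the same generality. We build the intersection complex from one finite-dimensional complex indexed by Kostant's modules. On each fiber of the projection it has an explicit filtration whose quotients are middle weighted cohomology complexes, and we bound directly the degrees in which these contribute. The argument also gives the corresponding theorem for weighted cohomology.
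\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive group over $\QQ$, let $D$ be its symmetric space, and let $X=\Gamma\backslash D$ be the quotient by an arithmetic subgroup. Zucker's reductive Borel--Serre compactification $\Xhat$ \cite{Z1} has one stratum $X_P$ for each $\Gamma$-conjugacy class of parabolic $\QQ$-subgroups, and its links are assembled from simplices and nilmanifolds. A Satake compactification $\Xstar$ \cite{Sat} is a quotient of $\Xhat$ \cite{Z2}. Its links involve smaller locally symmetric spaces and are much harder to understand. Our purpose is to give a short proof that middle intersection cohomology does not see the difference.

\begin{mainthm}[Saper]
Suppose that every real boundary component of the Satake compactification $\Xstar$ is equal-rank, and let $\pi\colon\Xhat\to\Xstar$ be the quotient map. For either middle perversity $p$, and for the local system $\EE$ attached to any algebraic representation $E$ of $G$, there is a natural quasi-isomorphism
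\[
\pi_*\IC(\Xhat;\EE)\cong\IC(\Xstar;\EE).
\]
\end{mainthm}

A real semisimple Lie algebra, or its symmetric space, is \emph{equal-rank} if it has a compact Cartan subalgebra. As in \cite{S1}, the space $D$ has no Euclidean factor and counts as one of the real boundary components. The existence of $\Xstar$ presupposes geometric rationality \cite{Ca2}.

For the Baily--Borel compactification the statement was conjectured by Rapoport and, independently, by Goresky and MacPherson \cite{GM2}. Saper and Stern settled $\QQ$-rank one \cite[Appendix]{Rap}. The only complete proof we know of is Saper's \cite{S1}, surveyed in \cite{S2}, which proceeds through his theory of $\mathscr L$-modules and micro-support.

By duality, it is enough to show that the cohomology of the fiber of $\pi$ over a point of a boundary stratum $F$ vanishes in degrees $\ge\frac12\codim F$. The proof of this has three parts.

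\subsection{A finite model}
(\S\S\ref{secPoset}--\ref{secRealization})
The irreducible constituents of the modules $H(\fn_P;E)$ form a finite poset $\K$. We construct a finite-dimensional complex $C=\bigoplus_{a\in\K}C_a$ and tensor it with sheaves of differential forms to obtain $\IC(\Xhat;\EE)$.

\subsection{A vanishing theorem}
(\S\ref{secVanishing})
Middle weighted cohomology vanishes in the degrees where Raghunathan's estimate gives a spectral gap. The reason is that the gap survives conjugation by a slowly growing weight function. This is the only analysis in the paper, and it takes place on a complete manifold without boundary.

\subsection{Restriction to fibers}
(\S\S\ref{secSatake}--\ref{secApplication})
Minimizing a linear function over the intervals of $\K$ filters our model on each fiber of $\pi$. Each quotient is a subquotient of $C$ tensored with a middle weighted complex. Suppose the weighted complex has cohomology. If a certain coordinate is negative, the subquotient of $C$ is acyclic by a comparison of degrees. If all these coordinates are positive, a count of roots shows that the contribution lies below degree $\frac12\codim F$.

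\subsection{Relation to earlier work}
The strategy of combining Raghunathan's estimate with bounds on Kostant degrees along the fibers is Saper's, and several of our steps have counterparts in his work. Our model is in substance his realization of the intersection cohomology $\mathscr L$-module. The subquotients of $C$ are complexes of the kind that define micro-support. The use in \S\ref{secDegrees} of two simple roots of opposite signs comes from \cite[Part III]{S1}. Proposition~\ref{signature} is a case of an inequality in \cite[Part IV]{S1}, which extends results of Casselman \cite{Ca1}, Borel \cite{Bo1}, and Saper and Stern \cite{SS}. Lemma~\ref{gap} is due to Raghunathan \cite{Rag}, in the form given in \cite{SS}.

The closest precedent for our filtration is the recent theorem of Saper \cite{S3} that bounded $\mathscr L$-modules are iterated mapping cones of middle weighted complexes. He applies it to global cohomology, relying on the vanishing theorem and the micro-support calculation of \cite{S1}. Filtering by means of Langlands's combinatorial lemma goes back to Franke \cite{Fr}.

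Our contribution is the explicit filtration of \S\ref{secFiber}, the resulting reduction of the analysis to \S\ref{secVanishing}, and the short proofs in \S\S\ref{secSignature} and \ref{secDegrees}. These replace $L^2$-cohomology with boundary values, the tilings and spectral estimates, the functoriality of micro-support, and the Cayley transform analysis of \cite{S1}. We use no theorem of \cite{S1} or \cite{S3}, and no form of Zucker's conjecture. We quote Kostant's theorem, the Matsushima--Murakami formula, the basic properties of special forms and weighted cohomology from \cite{GHM}, and standard facts on Satake compactifications and intersection cohomology. We do not recover Saper's general results on micro-support.

\subsection{Notation}
Until \S\ref{secApplication} we assume that $G$ is semisimple, that $\Gamma\subset G(\RR)^0$ is neat, and that $E$ is irreducible. Functors on sheaves are derived. The Killing form $(\ ,\ )$ identifies Cartan subalgebras with their duals.

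\subsubsection{}
Fix a maximal $\QQ$-split torus, a set $\D$ of simple $\QQ$-roots, and a Cartan involution $\theta$ preserving the torus. Write $\fg=\fk\oplus\fp$. A standard parabolic $\QQ$-subgroup $P$ has nilradical $\fn_P$ and Levi subalgebra $\fl_P=\fm_P\oplus\fa_P$, where $\fa_P$ is the $\QQ$-split center. Let $\D^P\subset\D$ be the simple roots of $\fl_P$, and let $\D_P$ be the projection of $\D\setminus\D^P$ to $\fa_P$. Let $\rho_P\in\fa_P$ be half the sum of the roots of $\fn_P$; it pairs positively with $\D_P$.

For $Q\supset P$ put $\fn_P^Q=\fn_P\cap\fl_Q$. The roots of $\D_P$ vanishing on $\fa_Q$ form a basis $\D_P^Q$ of the orthogonal complement $\fa_P^Q$ of $\fa_Q$ in $\fa_P$, and we identify $\D_P\setminus\D_P^Q$ with $\D_Q$. The \emph{open} and \emph{closed root cones} of $\fa_P^Q$ consist of the positive and the nonnegative combinations of this basis. A vector of $\fa_P^Q$ that pairs nonnegatively with $\D_P^Q$ lies in the closed root cone \cite[IV, \S6]{BW}.

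The \emph{type} of a stratum $X_P$ is the standard parabolic subgroup conjugate to $P$. The stratum has codimension $\dim\fn_P+\dim\fa_P$, and its inclusion is denoted $i_P$. Distinct strata of the same type have disjoint closures.

\subsubsection{}\label{axioms}
The middle perversities are $p(k)=\lfloor(k-\epsilon)/2\rfloor$ with $\epsilon=1$ or $2$. Suppose a bounded complex $\mathcal F$ restricts to $\EE$ on the open stratum, and that for the inclusion $i$ of each other stratum, of codimension $k$,
\[
H^j(i^*\mathcal F)=0\quad(j>p(k)),\qquad H^j(i^!\mathcal F)=0\quad(j\le p(k)+1).
\]
Then $\mathcal F$ agrees with each stage of Deligne's construction. Hence $\mathcal F\cong\IC(\EE)$, by a unique isomorphism extending the identity of $\EE$. Verdier duality interchanges the two middle perversities. See \cite{GM1} or \cite[V]{Bo2}.

\part*{Part I. A Finite Model}

\section{The Kostant Poset}\label{secPoset}

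\subsection{Kostant's theorem}
Let $\K$ be the set of pairs $a=(P_a,V_a)$, where $P=P_a$ is a standard parabolic $\QQ$-subgroup and $V_a$ is an irreducible constituent of $H(\fn_P;E)$. Let $\ell(a)$ be the degree in which $V_a$ occurs, and put $k(a)=\dim\fa_P$.

Choose a Cartan subalgebra and a positive system for $\fl_P$, and extend the latter by the roots of $\fn_P$. Let $\Lambda_a$ be the highest weight of $V_a$ plus half the sum of the positive roots. Kostant's theorem \cite{Ko} says the following.
\begin{itemize}
\item The $\Lambda_a$ are the $\fl_P$-dominant Weyl conjugates of the infinitesimal character of $E$. In particular they are regular and integral.
\item $\ell(a)$ is the number of roots of $\fn_P$ that are negative on $\Lambda_a$.
\item $V_a$ occurs exactly once in the Koszul complex $\bigwedge\fn_P^*\otimes E$, where it consists of cocycles.
\end{itemize}
As an element of $\fl_{P,\CC}$, the weight $\Lambda_a$ is well defined up to conjugacy under $L_P(\CC)$. Let $s_a$ be its component in $\fa_P$. This is $\rho_P$ plus the weight of $\fa_P$ on $V_a$.

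\subsection{The partial order}
Write $a\le b$ if $P_a\subset P_b$ and $V_a$ occurs in $H(\fn_{P_a}^{P_b};V_b)$. The second condition says that $\Lambda_a$ and $\Lambda_b$ are conjugate under $L_{P_b}(\CC)$. In this case $s_b$ is the projection of $s_a$ to $\fa_{P_b}$. For each $I\subset\D_{P_a}$ there is exactly one $b\ge a$ with $\D_{P_a}^{P_b}=I$, and we denote it $a+I$. The greatest element of $\K$ is $\top=(G,E)$.

Suppose $\ad\Lambda$ is semisimple with real eigenvalues and preserves $\fn_\CC$. Let the \emph{signature} $\sg(\Lambda;\fn)$ be the number of its positive eigenvalues on $\fn_\CC$ minus the number of negative ones. For all $a\le b$ we have
\begin{equation}\label{sgdef}
\sg(b):=\dim\fn_{P_b}-2\ell(b)=\sg(\Lambda_a;\fn_{P_b}).
\end{equation}

\subsection{The complex $C$}\label{complexC}
Suppose given a number $t(a)\in[-\infty,\infty]$ for each $a\ne\top$. We construct a complex $C=\bigoplus_{a\in\K}C_a$ of finite-dimensional vector spaces whose differential maps $C_c$ into $\bigoplus_{b<c}C_b$. For any convex subset $Z\subset\K$, the sum $C[Z]=\bigoplus_{c\in Z}C_c$ is then a subquotient complex. We write $C[a,b]$, $C[{\ge}a]$ and $C[{>}a]$ with the evident meanings.

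Put $C_\top=\CC$ in degree $0$. Once $C[{>}a]$ has been constructed, let $H$ be the part of its cohomology in degrees $>t(a)$. Choose a chain map $C[{>}a]\to H$ inducing the projection on cohomology. Put $C_a=H[-1]$, and use this chain map as the component of the differential with values in $C_a$. Then the cohomology of $C[{\ge}a]$ is the part of that of $C[{>}a]$ in degrees $\le t(a)$.

For a middle perversity we take
\begin{equation}\label{tdef}
t(a)=\tfrac12\bigl(\sg(a)+k(a)-\epsilon\bigr),
\end{equation}
so that $\lfloor t(a)\rfloor+\ell(a)=p(\codim X_{P_a})$. Since $2t(a)$ is an integer, for $a\neq\top$ we have
\begin{equation}\label{tbounds}
H(C[{\ge}a])\text{ lies in degrees}\le t(a),\qquad C_a\text{ lies in degrees}\ge t(a)+\tfrac32 .
\end{equation}
This choice of $t$ is in force everywhere except in the proof of Theorem~\ref{weighted}. The next lemma holds for any $t$.

\begin{lem}\label{amplitude}
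If $\emptyset\ne T\subset\D_{P_a}$, then $C[a,a+T]$ has no cohomology in degrees $\ge k(a)$.
\end{lem}

\begin{proof}
By descending induction, $C_c$ lies in degrees $0,\dots,k(c)$. So $C[{>}a]$ lies in degrees $<k(a)$, which settles the case $T=\D_{P_a}$. Otherwise choose $\alpha\notin T$. Apply induction on $\#(\D_{P_a}\setminus T)$ to the last two terms of
\[
0\to C[a,a+T]\to C[a,a+T+\alpha]\to C[a+\alpha,a+T+\alpha]\to0,
\]
noting that $k(a+\alpha)=k(a)-1$.
\end{proof}

\section{Realization on $\Xhat$}\label{secRealization}

\subsection{Special forms}\label{special}
Use horospherical coordinates $D\cong N_P(\RR)\times\fa_P\times D_P$. A point $y\in X_P$ has a basis of neighborhoods that meet $X$ in sets
\begin{equation}\label{cusp}
(\Gamma\cap N_P)\backslash N_P(\RR)\times\{H\in\fa_P:\alpha(H)>r\text{ for all }\alpha\in\D_P\}\times O,
\end{equation}
with $O\subset D_P$ relatively compact. An $\EE$-valued form is \emph{special} if near every such $y$ it is $N_P(\RR)$-invariant and pulled back from $N_P(\RR)\times O$. The germs of special forms at $y$ are the germs of forms on $X_P$ with values in the flat bundle of Koszul complexes $\bigwedge\fn_P^*\otimes E$. Special forms give a fine resolution of $i_{G*}\EE$ on $\Xhat$ \cite[\S\S12--13]{GHM}.

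Suppose $X_P$ has type $P_e$. We say that a germ at $y$ has \emph{class $e$} if it takes values in $V_e$. These germs form a complex $\Omega_{e,y}$, whose cohomology is $V_e$ in degree $\ell(e)$. If $X_P$ has another type, put $\Omega_{e,y}=0$.

If $e\le b$, multiplicity one shows that
\begin{equation}\label{nesting}
V_e\subset\textstyle\bigwedge(\fn_{P_e}^{P_b})^*\otimes V_b\subset\bigwedge\fn_{P_e}^*\otimes E.
\end{equation}
Hence a germ of class $e$ has class $b$ at all nearby points on strata of type $P_b$.

\subsection{}
For an upper set $U\subset\K$, let $\A^U$ be the sheaf of special forms whose germ at each point is a sum of germs with classes in $U$. By the last remark its stalk at $y$ is $\bigoplus_{e\in U}\Omega_{e,y}$. For a convex set $Z=U\setminus U'$, with $U'\subset U$ upper sets, put $\A^Z=\A^U/\A^{U'}$. This depends only on $Z$ and has stalks $\bigoplus_{e\in Z}\Omega_{e,y}$. An upper subset of $Z$ gives a subcomplex of $\A^Z$, and a lower subset gives a quotient. In particular there are compatible projections $\A^{\le c}\to\A^{\le b}$ for $b\le c$.

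\begin{lem}\label{standard}
$\A^{\le c}\cong\bigoplus_Q i_{Q*}\VV_c[-\ell(c)]$, the sum being over the strata $X_Q$ of type $P_c$.
\end{lem}

\begin{proof}
The complex $\A^{\le c}$ is supported on the closures $\Xhat_Q$ of these strata. By \eqref{nesting}, taking the $V_c$-component of the boundary value identifies it on $\Xhat_Q$ with a subcomplex of the special $\VV_c$-valued forms, shifted by $\ell(c)$. The inclusion of this subcomplex is a quasi-isomorphism on stalks, by Kostant's theorem for $V_c$.
\end{proof}

Now define
\[
\Sh=\bigoplus_{c\in\K}C_c\otimes\A^{\le c}.
\]
The differential is the signed sum of exterior differentiation and the maps $C_c\otimes\A^{\le c}\to C_b\otimes\A^{\le b}$ given by the differential of $C$ and the projections.

\begin{prop}\label{model}
$\Sh\cong\IC(\Xhat;\EE)$.
\end{prop}

\begin{proof}
We check the conditions of \S\ref{axioms}. On $X$, the complex $\Sh$ is the de Rham complex of $\EE$. Its stalk at $y\in X_P$ is $\bigoplus_eC[{\ge}e]\otimes\Omega_{e,y}$. By \eqref{tbounds}, this has cohomology only in degrees $\le p(\codim X_P)$.

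Next, $\Sh$ is an iterated extension of the complexes $C_c\otimes\A^{\le c}$. We have $i_P^!i_{Q*}=0$ for distinct strata. So Lemma~\ref{standard} shows that $i_P^!\Sh$ is an iterated extension of the $C_c\otimes\VV_c[-\ell(c)]$ for which $X_P$ has type $P_c$. By \eqref{tbounds}, these lie in degrees $\ge p(\codim X_P)+2$.
\end{proof}

\part*{Part II. A Vanishing Theorem for Weighted Cohomology}

\section{The Vanishing Theorem}\label{secVanishing}

In this section $M$ is a connected reductive $\QQ$-group with no nontrivial $\QQ$-characters, and $\fm=\fk\oplus\fp$ is a Cartan decomposition. We fix an invariant form that is negative on $\fk$ and positive on $\fp$. Let $X_M$ be a neat arithmetic quotient of the symmetric space, and let $V$ be an irreducible algebraic $M$-module.

\subsection{Middle weighted complexes}\label{weightedDef}
Let $\W^+(V)$, respectively $\W^-(V)$, be the following subcomplex of the special $\VV$-valued forms on $\Xhat_M$. Along each stratum $X_P$, the germs must take values in the sum of those $\fa_P$-weight spaces of $\bigwedge\fn_P^*\otimes V$ whose weight $\xi$ has $\xi+\rho_P$ in the open, respectively closed, root cone. These are the upper and lower middle weighted complexes of \cite{GHM}; see also \cite[\S1]{Na}. They consist of fine sheaves.

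If $X_M$ is oriented, the wedge product makes $\W^+(V)$ and $\W^-(V^*)$ Verdier dual, up to the shift by $\dim X_M$. Thus $\int_{X_M}\omega\wedge\omega'$ is a perfect pairing between their cohomology groups in complementary degrees \cite[\S20]{GHM}.

\subsection{Balanced modules}
Let $\ft$ be a Cartan subalgebra of $\fk$. Its centralizer is a Cartan subalgebra of $\fm$, and a regular element of $i\ft$ defines a $\theta$-stable positive system. Call $V$ \emph{balanced} if its highest weight $\mu$ lies in $i\ft$ for some such system. In that case let $z(V)$ be the largest dimension of the centralizer $\fp^\mu$ of $\mu$ in $\fp$, taken over all such $\mu$. We use the same terms for a multiple of $V$.

If $\fm$ is an orthogonal sum of $\theta$-stable ideals, then $V$ is balanced exactly when its restriction to each ideal is, and $z$ is additive.

\begin{thm}\label{vanishing}
If $H^j(\Xhat_M;\W^+(V))\ne0$, then $V$ is balanced and
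\[
j\le\tfrac12\bigl(\dim\fp+z(V)\bigr).
\]
\end{thm}

For the proof, give $V$ an inner product for which $\fk$ is skew-adjoint and $\fp$ is self-adjoint. This defines a metric on $\VV$.

\begin{lem}[Raghunathan]\label{gap}
If the conclusion of Theorem~\ref{vanishing} fails for $j$, there is $c>0$ such that $\|d\phi\|^2+\|d^*\phi\|^2\ge c\|\phi\|^2$ for all compactly supported smooth $\VV$-valued $j$-forms $\phi$.
\end{lem}

\begin{proof}
Let $\tau$ be the action on $V$. Let $(X_k)$ and $(Y_l)$ be orthonormal bases of $\fp$ and $i\fk$, and put $\partial=\sum(X_k\wedge\cdot)\otimes\tau(X_k)$ on $\bigwedge\fp_\CC\otimes V$. The formula of Matsushima and Murakami \cite{MM}, \cite[II, \S2]{BW} expresses the Laplacian as the sum of a nonnegative operator and the bundle endomorphism given by
\[
\square=\partial\partial^*+\partial^*\partial
=\tau(\Cas_\fm)-\tau(\Cas_\fk)-\sum_l\ad(Y_l)\otimes\tau(Y_l).
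\]
So it suffices to derive the conclusion of the theorem when $\square$ has a kernel in degree $j$.

In that case $\square$ has a kernel on some $S_1\otimes S_2$, where $S_1\subset\bigwedge^j\fp_\CC$ and $S_2\subset V$ are irreducible $\fk$-modules. Let their highest weights be $\nu_1$ and $\nu_2$. On $S_1\otimes S_2$ the last sum equals $\frac12(\Cas_\fk|_{S_1\otimes S_2}-\Cas_\fk|_{S_1}-\Cas_\fk|_{S_2})$, so it is at most $(\nu_1,\nu_2)$.

Choose a $\theta$-stable positive system, compatible with that of $\fk$, for which $\nu_2$ is dominant. Let $\mu$ be the highest weight of $V$. Write $\rho_\fm=\rho_\fk+\rho_\fp$, where $2\rho_\fp$ is the sum of the positive $\ft$-weights of $\fp_\CC$. On $S_1\otimes S_2$ we obtain
\[
\square\ \ge\ \bigl(|\mu|^2-|\nu_2|^2\bigr)+2(\mu-\nu_2,\rho_\fm)+(2\rho_\fp-\nu_1,\nu_2).
\]
The first two terms are nonnegative because $\nu_2$ is the restriction to $\ft$ of a weight of $V$. They both vanish only if $\mu=\nu_2$. The third is nonnegative because $\nu_1$ is the sum of $j$ members of the multiset of weights of $\fp_\CC$. It vanishes only if none of these $j$ weights is negative on $\nu_2$. Since all three terms vanish, $\mu\in i\ft$ and $j\le\frac12(\dim\fp+\dim\fp^\mu)$.
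\end{proof}

\subsection{Proof of Theorem \ref{vanishing}}
After passing to a finite cover we may assume that $X_M$ is oriented. Suppose the conclusion fails for $j$. Let $\omega$ and $\omega'$ be closed global sections of $\W^+(V)$ and $\W^-(V^*)$, of degree $j$ and of the complementary degree. By \S\ref{weightedDef} it suffices to show that $\int\omega\wedge\omega'=0$.

Choose a smooth function $f$ on $X_M$, with $|df|$ bounded, that equals $\rho_P(H)+O(1)$ on the sets \eqref{cusp}. It is obtained by patching the functions $\rho_P(H)$; compare the weight functions of \cite{Fr}, \cite[\S1.7]{Na}. On a set \eqref{cusp} the volume density is comparable to $e^{-2\rho_P(H)}$, and a special form of weight $\xi$ has pointwise norm $O(e^{-\xi(H)})$. Finitely many such sets suffice, since $\Xhat_M$ is compact. The cone conditions therefore show that $e^{\eta f}\omega$ and $e^{-\eta f}\omega'$ are square integrable for all small $\eta>0$.

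Put $d_\eta=e^{\eta f}\,d\,e^{-\eta f}=d-\eta\,df\wedge$. As $|df|$ is bounded, the estimate of Lemma~\ref{gap} holds for $d_\eta$, with a smaller constant, once $\eta$ is small. As $X_M$ is complete, compactly supported forms are dense in the common domain of $d_\eta$ and $d_\eta^*$, and no boundary conditions arise \cite{Ga}. Hence $\ker d_\eta\cap\ker d_\eta^*=0$ on square integrable $j$-forms. It follows that in degree $j$ the kernel of $d_\eta$ is the closure of the image of $d_\eta$, and so is orthogonal to $\ker d_\eta^*$.

Now $e^{\eta f}\omega$ lies in $\ker d_\eta$, and the conjugate-linear Hodge dual of $e^{-\eta f}\omega'$ lies in $\ker d_\eta^*$. Their inner product is $\pm\int\omega\wedge\omega'$, which therefore vanishes. \qed

\part*{Part III. Restriction to the Fibers of $\pi$}

\section{Satake Compactifications}\label{secSatake}

In \S\S\ref{realBC} and \ref{ratBC} we recall the description of $\Xstar$ and $\pi$; see \cite{Sat,Z2,Ca2}.

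\subsection{Real boundary components}\label{realBC}
The compactification is defined by an irreducible representation $\sigma$ that is nontrivial on every noncompact simple factor of $G(\RR)$. Call a simple $\QQ$-root or $\RR$-root \emph{marked} if it is not orthogonal to the restricted highest weight of $\sigma$. A set of simple roots is \emph{$\sigma$-connected} if each of its connected components contains a marked root. Let $\kappa(\Theta)$ be the largest $\sigma$-connected subset of $\Theta$. The full sets $\D$ and $\DR$ of simple roots are $\sigma$-connected.

For $\Theta\subset\DR$, let $\fg(\Theta)$ be the semisimple subalgebra generated by the root spaces of $\pm\Theta$. The real boundary components are the translates of the symmetric spaces of the $\fg(\Theta)$ with $\Theta$ $\sigma$-connected. Our hypothesis from now on is thus:
\begin{equation}\label{ER}
\fg(\Theta)\text{ is equal-rank for every $\sigma$-connected }\Theta\subset\DR .
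\end{equation}
The Cartan involution of an equal-rank algebra fixes a Cartan subalgebra pointwise. It is therefore inner over $\CC$, and the symmetric space has even dimension.

\subsection{The fibers of $\pi$}\label{ratBC}
For a standard parabolic $\QQ$-subgroup $P$, let $\fl_{P,h}$ be the smallest ideal of $\fl_P$ that is defined over $\QQ$ and contains $\fg(\kappa(\DR^P))$. Geometric rationality ensures that these two algebras differ only by compact ideals, so $\fl_{P,h}$ is equal-rank. Its simple $\QQ$-roots are $\kappa(\D^P)$. Indeed, over either field, an isotropic simple ideal of $\fl_P$ has a marked root exactly when it acts nontrivially on the $\fn_P$-invariants of $\sigma$. Write
\[
\fl_P=\fl_{P,h}\oplus\fm_{P,\ell}\oplus\fa_P,
\]
and let $D_{P,h}$ and $D_{P,\ell}$ be the symmetric spaces of the first two summands. The algebra $\fm_{G,\ell}$ is compact.

Let $R\supset P$ be the largest parabolic $\QQ$-subgroup with $\kappa(\D^R)=\kappa(\D^P)$. The map $\pi$ sends a stratum of type $P$ onto a stratum $F$ of $\Xstar$ of type $R$, which is an arithmetic quotient of $D_{R,h}=D_{P,h}$. The map is induced by the projection $D_P=D_{P,h}\times D_{P,\ell}\to D_{P,h}$. Consequently
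\begin{equation}\label{codim}
\codim F=\dim D_{P,\ell}+\dim\fn_P+\dim\fa_P,
\end{equation}
and this number is even by \eqref{ER}.

For $x\in F$, the fiber $Y=\pi^{-1}(x)$ is the reductive Borel--Serre compactification of an arithmetic quotient of $D_{R,\ell}$. Its strata $X_{P,\ell}$ are arithmetic quotients of the $D_{P,\ell}$, where $P$ runs over the types with $\kappa(\D^R)\subset\D^P\subset\D^R$.

\begin{lem}\label{diagram}
Each connected component of $\D$ is a path $\gamma_1,\dots,\gamma_n$ with $\gamma_n$ marked. If $n\ge3$, it has type $B_n$, $C_n$ or $BC_n$ with the usual numbering, and no other vertex is marked.
\end{lem}

\begin{proof}
Suppose a marked root lies on a simple edge, and let $\D^P$ consist of the two ends of that edge. Then $\fl_{P,h}$ is equal-rank and has $\QQ$-root system $A_2$. Its Cartan involution is inner over $\CC$, so each of its parabolic subalgebras is conjugate to its opposite over $\CC$, and hence over $\QQ$ \cite[4.13]{BT}. This is false in type $A_2$. So every edge at a marked vertex is multiple. Each component has a marked vertex, and the lemma follows from the list of Dynkin diagrams.
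\end{proof}

\section{A Filtration on the Fiber}\label{secFiber}

\subsection{}
Fix a point $x$ on a stratum $F\ne X$ of type $R$, and put $Y=\pi^{-1}(x)$. Let $\K_R$ be the convex set of those $a\in\K$ with $\kappa(\D^R)\subset\D^{P_a}\subset\D^R$. The restriction $\A^Z|_Y$ depends only on $Z\cap\K_R$. For $a\in\K_R$ and $P=P_a$, put
\begin{align*}
Z_a&=\{e\in\K_R: e\le a\text{ and $s_e-s_a$ is in the open root cone of }\fa_{P_e}^P\},\\
T_a&=\{\alpha\in\D_P:\alpha\notin\D_P^R\text{ or }(s_a,\alpha)\le0\}.
\end{align*}
The set $Z_a$ is convex and contains $a$. The set $T_a$ is nonempty because $R\ne G$.

Let $\rho_0$ be $\rho_P$ for the minimal standard $P$. Order $\K_R$ totally by increasing value of $(s_a,\rho_0)$, breaking ties compatibly with $\le$, and call this order $\preceq$. For $e\in\K_R$ and $c\ge e$, let $m(e,c)$ be the $\preceq$-least element of $[e,c]\cap\K_R$. The next statement is a form of Langlands's lemma.

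\begin{lem}\label{langlands}
We have $m(e,c)=a$ if and only if $e\in Z_a$ and $c\in[a,a+T_a]$.
\end{lem}

\begin{proof}
Write $[e,c]\cap\K_R=[e,c']$, so that $P_{c'}=P_c\cap R$, and put $\Sigma=\D_{P_e}^{P_{c'}}$. Let $u$ be the point nearest to $s_e-s_{c'}$ in the closed cone spanned by $\Sigma$. This gives the unique decomposition $s_e-s_{c'}=u+u'$ with the following properties: $u$ is a positive combination of some $I\subset\Sigma$, while $u'$ is orthogonal to $I$ and pairs nonpositively with $\Sigma$. With $a=e+I$ we have $u=s_e-s_a$ and $u'=s_a-s_{c'}$. So there is exactly one $a$ with $e\in Z_a$ and $c\in[a,a+T_a]$. We must show that it is $\preceq$-least in $[e,c']$.

Let $b=e+J$ with $J\subset\Sigma$, and let $\pr$ be the projection to $\fa_{P_b}$. Then
\[
s_b-s_a=\pr(u)+\bigl(\pr(s_a)-s_a\bigr).
\]
The first term is a nonnegative combination of $\D_{P_b}$, and it vanishes only if $I\subset J$. The second lies in the span of $J$ and pairs nonnegatively with $J$, so it is a nonnegative combination of $J$. The vector $\rho_0$ pairs positively with $\D_{P_b}$ and with $J$. Hence $(s_b,\rho_0)\ge(s_a,\rho_0)$, with equality only if $b\ge a$.
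\end{proof}

\begin{prop}\label{filtration}
The complex $\Sh|_Y$ has a finite filtration whose quotients are
\[
C[a,a+T_a]\otimes\A^{Z_a}|_Y\qquad(a\in\K_R).
\]
Moreover $\A^{Z_a}|_Y$ is quasi-isomorphic to the sum of the complexes $\W^+(V_a)[-\ell(a)]$ on the closures $\Xhat_{P,\ell}$ of the strata of $Y$ of type $P=P_a$.
\end{prop}

\begin{proof}
Put $U_a(c)=\{e\in\K_R:e\le c,\ m(e,c)\succeq a\}$. Shrinking an interval can only increase its least element. So $U_a(c)$ is an upper subset of $\{e\in\K_R:e\le c\}$. For the same reason, if $e\le b\le c$ and $e\in U_a(c)$, then $e\in U_a(b)$. Therefore the sums $\bigoplus_cC_c\otimes\A^{U_a(c)}|_Y$ are subcomplexes of $\Sh|_Y$, and they decrease as $a$ increases. The quotient at $a$ involves the pairs $(e,c)$ with $m(e,c)=a$. By Lemma~\ref{langlands} these pairs form the product $Z_a\times[a,a+T_a]$, which gives the first assertion.

As in Lemma~\ref{standard}, view $\A^{Z_a}|_Y$ as consisting of germs of special $\VV_a$-valued forms, shifted by $\ell(a)$. Pull these back to $X_{P,\ell}$. The condition defining $Z_a$ is the weight condition defining $\W^+$ for the group with Lie algebra $\fm_{P,\ell}$, so we obtain a map to $\W^+(V_a)[-\ell(a)]$. It is a quasi-isomorphism by Kostant's theorem and the Poincar\'e lemma. Indeed, on a stratum of type $P'$ both sides have stalk cohomology $\bigoplus V_e[-\ell(e)]$, summed over the $e\in Z_a$ with $P_e=P'$.
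\end{proof}

\section{The Signature Inequality}\label{secSignature}

\subsection{}\label{step}
Call a pair $P\subset Q$ of standard parabolic $\QQ$-subgroups a \emph{step} if $\D^Q\setminus\D^P$ consists of one root and this root lies in $\kappa(\D^Q)$. Then $\fn_P^Q\subset\fl_{Q,h}$, and there is a reductive ideal $\fm$ of $\fl_P$ with
\[
\fl_P\cap\fl_{Q,h}=\fl_{P,h}\oplus\fm\oplus\fa_P^Q,\qquad\fm_{P,\ell}=\fm\oplus\fm_{Q,\ell}.
\]
Let $v$ be a positive multiple of the single element of $\D_P^Q$.

\begin{prop}\label{signature}
Let $P\subset Q$ be a step. Suppose that $P_a=P$ and that $V_a|_\fm$ is balanced. Then $(s_a,v)\ne0$, and
\[
\pm\sg(\Lambda_a;\fn_P^Q)\ge1+z(V_a|_\fm),
\]
where $\pm$ is the sign of $(s_a,v)$.
\end{prop}

\begin{proof}
Replace $\fg$ by $\fl_{Q,h}$, and $\Lambda_a$ and $s_a$ by their components $\Lambda$ and $s$ in it. Then \eqref{ER} still holds, $\DR$ is $\sigma$-connected, and $\fl_P=\fl_{P,h}\oplus\fm\oplus\RR v$.

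Use a compact Cartan subalgebra of $\fl_{P,h}$. For $\fm$, use a Cartan subalgebra and positive system whose highest weight $\mu$ realizes $z=z(V_a|_\fm)$. Then $\Lambda\in s+i\fk$. Let $\fz$ be the centralizer of $\mu$ in $\fm$, so that $\dim(\fz\cap\fp)=z$.

\emph{Making $\Lambda$ central in $\fz$.}
The simple coroots of $\fz$ take the value $1$ on $\Lambda$. Since $\Lambda$ is regular and integral, they are simple for the positive system of $\fg$ defined by $\Lambda$. The Weyl group of $\fz$ therefore permutes the positive roots outside $\fz$. The average of $\Lambda$ over this group is $\Lambda_0=\Lambda-\rho_\fz$. So $\Lambda_0$ vanishes on the roots of $\fz$ and has the same sign as $\Lambda$ on every other root. Also $\Lambda_0\in s+i\fk$.

Since $\Lambda_0$ centralizes $\fz$, we may replace the Cartan subalgebra of $\fz$ by a maximally split $\theta$-stable one. We obtain a Cartan subalgebra $\fh'$ of $\fg$ with $\Lambda_0\in\fh'_\CC$. Put $\fa'=\fh'\cap\fp$ and $r=\dim\fa'$. Choose a parabolic $\RR$-subgroup $P'\subset P$ whose Levi subalgebra is the centralizer of $\fa'$. This Levi subalgebra contains $\fl_{P,h}$, and its $\RR$-split center is $\fa'$.

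On the real vector space $\fn_{P'}\cap\fl_P$, the element $\Lambda_0$ acts as an element of $i\fk$. Its eigenvalues there are symmetric about $0$. Hence
\begin{equation}\label{sgP}
\sg(\Lambda;\fn_P)=\sg(\Lambda_0;\fn_P)=\sg(\Lambda_0;\fn_{P'}).
\end{equation}
The kernel of $\ad\Lambda_0$ on $\fn_{P'}$ is $\fz\cap\fn_{P'}$. The Iwasawa decomposition of $\fz$ gives
\begin{equation}\label{iwasawa}
r+\dim(\fz\cap\fn_{P'})=1+z.
\end{equation}

\emph{Finding $r$ real roots.}
Take the simple $\RR$-roots with respect to a minimal parabolic $\RR$-subgroup of $P'$, with split component containing $\fa'$. As $\DR$ is $\sigma$-connected, there is a chain
\[
P'=P'_0\subset P'_1\subset\dots\subset P'_r=G
\]
in which $P'_j$ arises from $P'_{j-1}$ by adding one simple root $\beta_j\in\kappa(\DR^{P'_j})$. Let $\fb_j$ be the span of the projections of $\beta_1,\dots,\beta_j$ to $\fa'$. This is the orthogonal complement in $\fa'$ of the split center of $\fl_{P'_j}$.

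The semisimple ideal $\fg_j=\fg(\kappa(\DR^{P'_j}))$ of $\fl_{P'_j}$ contains $\beta_1,\dots,\beta_j$, so $\fa'\cap\fg_j=\fb_j$. By \eqref{ER}, $\theta$ is inner on $\fg_{j,\CC}$. Therefore the Weyl group of $(\fg_\CC,\fh'_\CC)$ contains the element $w_j$ that is $-1$ on $\fb_j$ and $+1$ on its orthogonal complement. The product $w_jw_{j-1}$ is a reflection. Every reflection in a Weyl group is the reflection in a root, so there is a root $\delta_j\in\fb_j$ orthogonal to $\fb_{j-1}$. Choose its sign so that $(\delta_j,\beta_j)>0$.

We claim that $(v,\delta_j)>0$. The vector $\delta_j$ is a positive multiple of the fundamental weight of $\DR^{P'_j}$ belonging to $\beta_j$. It is therefore a strictly positive combination of the roots in the connected component $\Xi$ of $\DR^{P'_j}$ that contains $\beta_j$. This component is $\sigma$-connected. If it lay in $\DR^P$, it would lie in $\kappa(\DR^P)\subset\DR^{P'}$, which is false for $\beta_j$. Since $v$ is orthogonal to $\DR^P$ and positive on the other simple roots, the claim follows.

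In particular $\delta_j$ is a root of $\fn_P$ and not of $\fz$. As $\delta_j\in\fp$, we get $(s,\delta_j)=(\Lambda_0,\delta_j)\ne0$. So $(s,v)\ne0$. Assume $(s,v)>0$; the other case differs only in signs. Then $(\Lambda_0,\delta_j)>0$ for all $j$.

\emph{Counting.}
The algebra $\fn_{P'}$ is the direct sum of the spaces $\fn_{P'_{j-1}}\cap\fl_{P'_j}$. The roots of the $j$th summand are the roots $\gamma$ of $\fl_{P'_j}$ with $(\gamma,\delta_j)>0$. They are permuted by the involution
\[
\gamma\longmapsto\gamma^*=-\gamma+\langle\gamma,\delta_j^\vee\rangle\delta_j,
\]
whose only fixed point is $\delta_j$. For each such $\gamma$ we have $(\Lambda_0,\gamma)+(\Lambda_0,\gamma^*)>0$. So each pair $\{\gamma,\gamma^*\}$ contributes at least $0$ to the signature, and it contributes $1$ if it contains a root of $\fz$. Each $\delta_j$ contributes $1$. Thus
\[
\sg(\Lambda_0;\fn_{P'})\ge r+\dim(\fz\cap\fn_{P'}),
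\]
and \eqref{sgP} and \eqref{iwasawa} finish the proof.
\end{proof}

\section{Degree Estimates}\label{secDegrees}

\subsection{Coordinates}\label{coords}
Fix $a\in\K_R$, put $P=P_a$, and assume that $V_a|_{\fm_{P,\ell}}$ is balanced. Write $z(a)$ for the value of $z$ on this module.

Consider a component $\gamma_1,\dots,\gamma_n$ of $\D$, as in Lemma~\ref{diagram}. Let $\alpha_1,\dots,\alpha_k$ be the elements of $\D_P$ that come from it, in order. Then $\alpha_1,\dots,\alpha_{k-1}\in\D_P^R$, except when $n=k=2$ and both vertices are marked. In this \emph{exceptional case} either numbering is allowed, and we choose one with $(s_a,\alpha_1)\le(s_a,\alpha_2)$.

Define $Q_i\supset P$ by $\D_P^{Q_i}=\{\alpha_{i+1},\dots,\alpha_k\}$. Each pair $Q_i\subset Q_{i-1}$ is a step. Let $\fn_i$, $\fm_i$ and $v_i$ be the objects $\fn_P^Q$, $\fm$ and $v$ of \S\ref{step} for this step. The $v_i$ are mutually orthogonal, and we can scale them so that:
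\begin{itemize}
\item $\alpha_i=v_i-v_{i+1}$ for $i<k$, and $\alpha_k$ is a positive multiple of $v_k$;
\item each root of $\fa_P$ in $\fn_P$ that is supported on $\alpha_1,\dots,\alpha_{k-1}$ is a positive multiple of some $v_i-v_j$ with $i<j$.
\end{itemize}
For $n\le2$ this holds because adjacent simple roots have negative inner product. For $n\ge3$, use the standard coordinates with $\gamma_j=\varepsilon_j-\varepsilon_{j+1}$ for $j<n$. If $\gamma_j$ projects to $\alpha_i$, take $v_i$ to be the projection of $\varepsilon_j$ to $\fa_P$.

Put $q_i=(s_a,v_i)$. Summing over the indices of all components, we have
\[
\fn_P=\bigoplus\fn_i,\qquad\fm_{P,\ell}=\fm_{G,\ell}\oplus\bigoplus\fm_i .
\]
The algebra $\fm_i$ commutes with $\fn_P^{Q_i}\subset\fl_{Q_i,h}$. So $V_a$ and $V_{a+\{\alpha_{i+1},\dots,\alpha_k\}}$ restrict to multiples of the same balanced $\fm_i$-module. By Proposition~\ref{signature}, each $q_i$ is nonzero, $\sg(\Lambda_a;\fn_i)$ is nonzero with the sign of $q_i$, and
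\begin{equation}\label{positive}
\sg(a)\ge k(a)+z(a)\qquad\text{if all the $q_i$, in all components, are positive.}
\end{equation}

\subsection{Two roots}\label{tworoots}
Suppose instead that some $q_i$ is negative. In its component, let $i$ be the first index at which $q_i$ is least. Put $\beta=\alpha_i$, and put $\alpha=\alpha_{i-1}$ if $i>1$. If $i=1$, all statements about $\alpha$ are to be omitted.

We have $(s_a,\beta)\le0<(s_a,\alpha)$. In the exceptional case our numbering therefore forces $i=1$. It follows that
\begin{equation}\label{inT}
\beta\in T_a,\qquad\alpha\notin T_a.
\end{equation}
Let $B$ be the set of elements $a+I$ for which $I$ contains neither $\alpha$ nor $\beta$.

\begin{lem}\label{monotone}
For $b\in B$ we have $\sg(b+\alpha)\le\sg(b)\le\sg(b+\beta)$. The second inequality is strict if $b+\beta=\top$.
\end{lem}

\begin{proof}
Since $\fl_{P,h}$ is equal-rank and $V_a|_{\fm_{P,\ell}}$ is balanced, we may take $\Lambda_a\in s_a+i(\fk\cap\fm_P)$. On each $\fa_P$-root space $\fn_\chi$, the eigenvalues of $\Lambda_a$ are then symmetric about $(s_a,\chi)$. So $\sg(\Lambda_a;\fn_\chi)$ is $\ge0$ if $(s_a,\chi)\ge0$, and $\le0$ if $(s_a,\chi)\le0$.

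Let $b=a+I$. By \eqref{sgdef}, the difference $\sg(b)-\sg(b+\alpha)$ is the sum of these signatures over the roots $\chi$ whose support contains $\alpha$ and lies in $I\cup\{\alpha\}$. Supports are connected and $\beta\notin I$. So each such $\chi$ is a positive multiple of some $v_j-v_i$ with $j<i$, and $q_j-q_i\ge0$. This gives the first inequality.

Similarly $\sg(b)-\sg(b+\beta)$ is a sum over roots supported on $\alpha_i,\dots,\alpha_k$ and involving $\alpha_i$. If $I$ omits one of $\alpha_{i+1},\dots,\alpha_k$, these roots are positive multiples of vectors $v_i-v_j$, and $q_i-q_j\le0$. Otherwise, and in particular if $b+\beta=\top$, their root spaces make up $\fn_i$. In that case the sum is $\sg(\Lambda_a;\fn_i)<0$.
\end{proof}

\begin{prop}\label{acyclic}
If some $q_i$ is negative, then $C[a,a+T_a]$ is acyclic.
\end{prop}

\begin{proof}
For $b\in B$ put $J(b)=C[b,b+\beta]$. By \eqref{inT}, the complex $C[a,a+T_a]$ is an iterated extension of complexes $J(b)$. So it suffices to show, by descending induction on $b$, that each $J(b)$ is acyclic.

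Let $K(b)$ be the kernel of the surjection $C[{\ge}b]\to C[{\ge}b+\alpha]$; if $i=1$, put $K(b)=C[{\ge}b]$. Then $J(b)\subset K(b)$, and the quotient is an iterated extension of the $J(b')$ with $b<b'\in B$. By induction $J(b)$ and $K(b)$ have the same cohomology.

Suppose first that $b+\beta\ne\top$. Lemma~\ref{monotone} and \eqref{tdef} give
\[
t(b+\alpha)\le t(b)-\tfrac12\le t(b+\beta).
\]
By \eqref{tbounds}, the cohomology of $K(b)$ lies in degrees $\le t(b)+\frac12$, whereas $J(b)$ lies in degrees $\ge t(b)+1$. So both complexes are acyclic.

If $b+\beta=\top$, then $k(b)=1$ and $\sg(b)<0$, so $t(b)<0$. The complex $J(b)=C[{\ge}b]$ lies in degrees $\ge0$, and so it is acyclic by \eqref{tbounds}.
\end{proof}

\begin{thm}\label{fiber}
$H^i(Y;\Sh)=0$ for $i\ge\frac12\codim F$.
\end{thm}

\begin{proof}
Suppose $H^i(Y;\Sh)\ne0$. By Proposition~\ref{filtration} there are $a\in\K_R$, a stratum $X_{P,\ell}$ of type $P=P_a$, and integers $h$ and $j$ such that $i=h+j+\ell(a)$ and
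\[
H^h(C[a,a+T_a])\ne0,\qquad H^j(\Xhat_{P,\ell};\W^+(V_a))\ne0.
\]
By Theorem~\ref{vanishing}, $V_a|_{\fm_{P,\ell}}$ is balanced. By Proposition~\ref{acyclic}, all its coordinates $q_1,q_2,\dots$ are positive. Lemma~\ref{amplitude}, Theorem~\ref{vanishing} and \eqref{positive} now give, in turn,
\[
h\le k(a)-1,\qquad j\le\tfrac12\bigl(\dim D_{P,\ell}+z(a)\bigr),\qquad
\ell(a)\le\tfrac12\bigl(\dim\fn_P-k(a)-z(a)\bigr).
\]
Adding these and using \eqref{codim}, we obtain $i\le\frac12\codim F-1$.
\end{proof}

\section{Application: the Conjecture of Rapoport and Goresky--MacPherson}\label{secApplication}

We now allow $G$, $\Gamma$ and $E$ to be as in the introduction.

\begin{thm}[Saper]\label{main}
Suppose that every real boundary component of $\Xstar$ is equal-rank. For either middle perversity $p$ and any algebraic representation $E$ of $G$, there is a natural quasi-isomorphism $\pi_*\IC(\Xhat;\EE)\cong\IC(\Xstar;\EE)$.
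\end{thm}

\begin{proof}
Put $\mathcal F=\pi_*\IC(\Xhat;\EE)$. This complex restricts to $\EE$ on $X$. Let $\iota$ be the inclusion of a stratum $F\ne X$, of codimension $c$. As $c$ is even, $p(c)=c/2-1$. By \S\ref{axioms} we must show that
\begin{equation}\label{goal}
H^j(\iota^*\mathcal F)=0\quad(j\ge c/2),\qquad H^j(\iota^!\mathcal F)=0\quad(j\le c/2).
\end{equation}
The uniqueness statement in \S\ref{axioms} then gives naturality.

Since $D$ has no Euclidean factor, $\Gamma$ has a neat normal subgroup $\Gamma'$ of finite index that lies in $G^{\mathrm{der}}(\RR)^0$. Both compactifications for $\Gamma$ are quotients by $\Gamma/\Gamma'$ of those for $\Gamma'$. Taking invariants under a finite group commutes with direct images and truncations. So $\mathcal F$ is a direct summand of the direct image, under a finite map, of the corresponding complex for $\Gamma'$. It therefore suffices to prove \eqref{goal} for $\Gamma'$. After replacing $G$ by $G^{\mathrm{der}}$ and decomposing $E$, we are in the setting of the preceding sections. In particular $X$ is orientable.

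As $\pi$ is proper, the stalk cohomology of $\mathcal F$ at $x\in F$ is the cohomology of $\pi^{-1}(x)$ with coefficients in $\IC(\Xhat;\EE)$. The first half of \eqref{goal} thus follows from Proposition~\ref{model} and Theorem~\ref{fiber}.

Let $\mathcal F'$ be the complex $\mathcal F$ formed from $E^*$ and the other middle perversity. It also satisfies the first half of \eqref{goal}. Verdier duality on $\Xhat$ and the properness of $\pi$ give
\[
\iota^!\mathcal F\cong R\mathcal Hom(\iota^*\mathcal F',\mathrm{or}_F)[-c],
\]
where $\mathrm{or}_F$ is the orientation sheaf. Since $\iota^*\mathcal F'$ has cohomology in degrees $\le c/2-1$, the right side has cohomology in degrees $\ge c/2+1$. This is the second half of \eqref{goal}.
\end{proof}

The same argument proves the theorem of Goresky, Harder, and MacPherson \cite[Theorem 23.2]{GHM}, in the equal-rank generality obtained in \cite{S1}.

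\begin{thm}\label{weighted}
Under the same hypothesis, $\pi_*\W^{\pm}(E)\cong\IC(\Xstar;\EE)$.
\end{thm}

\begin{proof}
Make the same reductions. Let $U\subset\K$ be the upper set of those $a$ for which $s_a$ lies in the open root cone (for $\W^+$) or the closed root cone (for $\W^-$). In \S\ref{complexC}, take $t=\infty$ on $U$ and $t=-\infty$ elsewhere. Then $C[{\ge}a]=C_\top$ for $a\in U$, and $C[{\ge}a]$ is acyclic for $a\notin U$. So the inclusions of $\A^U$ in $\Sh$ and in $\W^\pm(E)$ are quasi-isomorphisms.

The proof of Theorem~\ref{fiber} depends on the choice of $t$ only through Proposition~\ref{acyclic}. For that proposition it suffices to show that each $K(b)$ is acyclic. Up to positive factors, the coefficient of $\alpha_j$ in $s_a$ is $\sum_{l\le j}q_l/|v_l|^2$. Recall that $q_i<0$. If $i=1$, the coefficient of $\beta$ is negative, so $b\notin U$. If $i>1$ and $b+\alpha\in U$, the coefficient of $\beta$ is nonnegative, so that of $\alpha$ is positive and $b\in U$. Thus for $i>1$ the elements $b$ and $b+\alpha$ lie both in $U$ or both outside it. In every case $K(b)$ is acyclic.

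Theorem~\ref{fiber} therefore holds for both weighted complexes. We conclude as in Theorem~\ref{main}, using the duality of \S\ref{weightedDef}.
\end{proof}

\begin{thebibliography}{GHM}

\bibitem[Bo1]{Bo1} A. Borel, \emph{A vanishing theorem in relative Lie algebra cohomology}, Algebraic groups (Utrecht, 1986), Lecture Notes in Math. 1271, Springer, 1987, 1--16.

\bibitem[Bo2]{Bo2} A. Borel et al., \emph{Intersection cohomology}, Progr. Math. 50, Birkh\"auser, 1984.

\bibitem[BT]{BT} A. Borel and J. Tits, \emph{Groupes r\'eductifs}, Publ. Math. IH\'ES 27 (1965), 55--150.

\bibitem[BW]{BW} A. Borel and N. Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem[Ca1]{Ca1} W. Casselman, \emph{$L^2$-cohomology for groups of real rank one}, Representation theory of reductive groups, Progr. Math. 40, Birkh\"auser, 1983, 69--82.

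\bibitem[Ca2]{Ca2} W. Casselman, \emph{Geometric rationality of Satake compactifications}, Algebraic groups and Lie groups, Cambridge Univ. Press, 1997, 81--103.

\bibitem[Fr]{Fr} J. Franke, \emph{Harmonic analysis in weighted $L_2$-spaces}, Ann. Sci. \'Ecole Norm. Sup. 31 (1998), 181--279.

\bibitem[Ga]{Ga} M. Gaffney, \emph{A special Stokes's theorem for complete Riemannian manifolds}, Ann. of Math. 60 (1954), 140--145.

\bibitem[GHM]{GHM} M. Goresky, G. Harder, and R. MacPherson, \emph{Weighted cohomology}, Invent. Math. 116 (1994), 139--213.

\bibitem[GM1]{GM1} M. Goresky and R. MacPherson, \emph{Intersection homology II}, Invent. Math. 72 (1983), 77--129.

\bibitem[GM2]{GM2} M. Goresky and R. MacPherson, \emph{Weighted cohomology of Satake compactifications}, Centre de recherches math\'ematiques, preprint 1593, 1988.

\bibitem[Ko]{Ko} B. Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. 74 (1961), 329--387.

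\bibitem[MM]{MM} Y. Matsushima and S. Murakami, \emph{On vector bundle valued harmonic forms and automorphic forms on symmetric Riemannian manifolds}, Ann. of Math. 78 (1963), 365--416.

\bibitem[Na]{Na} A. Nair, \emph{Weighted cohomology of arithmetic groups}, Ann. of Math. 150 (1999), 1--31.

\bibitem[Rag]{Rag} M. S. Raghunathan, \emph{Vanishing theorems for cohomology groups associated to discrete subgroups of semisimple Lie groups}, Osaka J. Math. 3 (1966), 243--256; corrections, ibid. 16 (1979), 295--299.

\bibitem[Rap]{Rap} M. Rapoport, \emph{On the shape of the contribution of a fixed point on the boundary: the case of $\QQ$-rank one}, with an appendix by L. Saper and M. Stern, The zeta functions of Picard modular surfaces, CRM, Montr\'eal, 1992.

\bibitem[S1]{S1} L. Saper, \emph{$\mathscr L$-modules and micro-support}, arXiv:math/0112251.

\bibitem[S2]{S2} L. Saper, \emph{On the cohomology of locally symmetric spaces and of their compactifications}, Current Developments in Mathematics 2002, International Press, 219--289.

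\bibitem[S3]{S3} L. Saper, \emph{$\mathscr L$-modules are mixed}, arXiv:2604.07719.

\bibitem[SS]{SS} L. Saper and M. Stern, \emph{$L_2$-cohomology of arithmetic varieties}, Ann. of Math. 132 (1990), 1--69.

\bibitem[Sat]{Sat} I. Satake, \emph{On representations and compactifications of symmetric Riemannian spaces}, Ann. of Math. 71 (1960), 77--110; \emph{On compactifications of the quotient spaces for arithmetically defined discontinuous groups}, ibid. 72 (1960), 555--580.

\bibitem[Z1]{Z1} S. Zucker, \emph{$L_2$ cohomology of warped products and arithmetic groups}, Invent. Math. 70 (1982), 169--218.

\bibitem[Z2]{Z2} S. Zucker, \emph{Satake compactifications}, Comment. Math. Helv. 58 (1983), 312--343.

\end{thebibliography}
\end{document}
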